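\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{assumption}{Assumption}
\newcommand{\h}{\mathbf h}\newcommand{\w}{\mathbf w}\newcommand{\z}{\mathbf z}
\newcommand{\x}{\mathbf x}\newcommand{\g}{\mathbf g}\newcommand{\vv}{\mathbf v}
\newcommand{\A}{\mathbf A}\newcommand{\B}{\mathbf B}\newcommand{\G}{\mathbf G}
\newcommand{\I}{\mathbf I}\newcommand{\T}{\mathbf T}\newcommand{\W}{\mathbf W}
\newcommand{\X}{\mathbf X}\newcommand{\Y}{\mathbf Y}\newcommand{\Z}{\mathbf Z}
\newcommand{\J}{\mathbf J}\newcommand{\R}{\mathbf R}
\newcommand{\bH}{\mathbf H}\newcommand{\bS}{\mathbf S}
\newcommand{\Om}{\boldsymbol\Omega}\newcommand{\De}{\boldsymbol\Delta}
\newcommand{\U}{\mathcal U}\newcommand{\CN}{\mathcal{CN}}
\newcommand{\E}{\mathbb E}\newcommand{\Op}{O_\prec}
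\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Coordinated Multi-cell Beamforming for Massive MIMO: The Feasibility Threshold and the Exact Cost of Local CSI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study downlink power minimization under signal to interference plus noise ratio (SINR) constraints in $N$ cells, with $n$ antennas per base station (BS), $K$ user terminals (UTs) per cell and independent Rayleigh fading. Beamformers built from local channel state information (CSI) and channel statistics are known to be asymptotically optimal when the targets are feasible. We determine when the targets are feasible, and how much power the restriction to local CSI costs. Feasibility is governed by a critical number of antennas $\nu^\star$. The reduced overhead algorithm of Lakshminarayana, Assaad and Debbah is feasible if and only if $n>\nu^\star$. The centralized problem has the same threshold, with explicit finite-size bounds that hold for all dimensions, path losses and targets. In the massive MIMO regime with bounded path losses, the transition takes place within $n^{o(1)}$ antennas. Our main result concerns this regime, away from the threshold. The least power with which local CSI can meet every SINR constraint exceeds the centralized optimum by $(1+o(1))\Pi$, where $\Pi$ is given in closed form and has order $1/n$. A known scheme based on deterministic interference budgets attains this value, and no local scheme does better.
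\end{abstract}

\section{Introduction}
Large antenna arrays allow a BS to serve many UTs at once \cite{Marzetta}. When the numbers of antennas and UTs are comparable, neighboring BSs gain much from designing their beamformers jointly. The beamformers of least total power under SINR constraints can be computed by uplink-downlink duality \cite{WES,DY}. This computation needs the fast fading coefficients of the whole network, which is a heavy load on the backhaul.

Random matrix theory offers a way around this load. Lakshminarayana, Assaad and Debbah \cite{LAD} proposed a reduced overhead beamforming (ROBF) algorithm, in which the BSs share only statistics. They gave a sufficient condition for its feasibility, and showed that its SINRs and its power converge to those of the centralized solution. Zakhour and Hanly found the exact asymptotic feasibility condition for a symmetric two-cell model \cite{ZH1}, and treated min-max power with cell-wise equal path losses \cite{ZH2}. Max-min SINR was studied in \cite{HTR} through nonlinear Perron--Frobenius theory. Sanguinetti, Couillet and Debbah \cite{SCD} proved uniform convergence of the dual variables and allowed imperfect CSI.

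The closest work is that of Asgharimoghaddam, T\"olli, Sanguinetti and Debbah \cite{ATSD}, which covers correlated channels. Since ROBF meets its targets only in the limit, they fix each inter-cell interference term at its deterministic equivalent and let each BS solve a convex problem, following the decomposition of \cite{PTL}. The SINR constraints then hold whenever these local problems are feasible, and the power loss is small in simulations. The limit theorems of \cite{SCD,ATSD} assume feasibility and give no rate. Optimal precoders under information constraints are known for ergodic rate bounds \cite{MCBS}. We know of no earlier converse for local CSI when the constraints apply to each channel realization.

We work in the model of \cite{LAD}, with perfect local CSI and i.i.d.\ antenna gains. Our contributions are as follows.
\begin{itemize}
\item We replace the sufficient condition of \cite{LAD} by the necessary and sufficient condition $n>\nu^\star$ (Theorem~\ref{th:feas}). With no assumption on the parameters, we bound the centralized solution between two deterministic systems having about $n\pm\sqrt{2n\log(NK/\delta)}$ antennas, where $\delta$ is the failure probability of each bound (Theorem~\ref{th:finite}).
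\item In the massive MIMO regime we narrow the feasibility transition to $n^{o(1)}$ antennas (Theorem~\ref{th:window}). We also obtain the rates $n^{-1/2+o(1)}$ for the SINRs and $n^{-1+o(1)}$ for the power (Theorem~\ref{th:rate}).
\item We find the cost of local CSI, including its leading constant (Theorem~\ref{th:main}). We prove that the local problems of \cite{ATSD} are feasible with overwhelming probability, compute their excess power, and show that no local scheme has a smaller excess to leading order.
\end{itemize}
Theorem~\ref{th:feas} is an elementary monotonicity argument in the spirit of \cite{Yates,HTR}. Bracketing the dual solution between sub- and super-solutions goes back to \cite{ZH1,LAD}, and we combine it with an exact SINR law from \cite{GSC}. The second-order analysis uses a simple form of fluctuation averaging \cite{EKY}.

Section~\ref{sec:model} describes the model and the algorithms. Section~\ref{sec:analysis} states the results, and Section~\ref{sec:ex} evaluates them in two examples. Appendix A collects known facts, and Appendices B--F contain the proofs.

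\emph{Notations:} The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. Inequalities between vectors are entrywise, and $\succeq$ is the semidefinite order. The letters $c,C$ denote positive constants independent of $n$, and $a\asymp b$ means $cb\le a\le Cb$. An event holds \emph{with overwhelming probability} (w.o.p.) if, for every $p$, it fails with probability at most $n^{-p}$ for large $n$. Following \cite{EKY}, we write $X\prec Y$ or $X=\Op(Y)$ if $|X|\le n^\epsilon Y$ w.o.p.\ for every $\epsilon>0$. Such bounds are uniform in all indices.

\section{System Model and Algorithm Description}\label{sec:model}
\subsection{System Model}
Let $\U$ be the set of all $M=NK$ UTs, let $\U_i$ be the set served by BS $i$, and let $b(u)$ be the BS serving UT $u$. The channels $\h_{iu}\sim\CN(0,\sigma_{iu}\I_n)$ are independent, with $\sigma_{iu}\ge0$ and $\sigma_{b(u)u}>0$. Given targets $\gamma_u>0$ and noise power $N_0$, the problem is
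\begin{equation}\label{eq:opt}
P^\star=\min_{\W}\ P(\W)=\sum_{u}\|\w_u\|^2\quad\text{s.t.}\quad
\Lambda^{\rm DL}_u=\frac{|\h_{b(u)u}^H\w_u|^2}{N_0+\sum_{k\ne u}|\h_{b(k)u}^H\w_k|^2}\ge\gamma_u\quad\forall u.
\end{equation}
Let $\lambda=(\lambda_u)$ be the optimal dual uplink powers, so that $P^\star=N_0\sum_u\lambda_u$ (Lemma~\ref{lem:dual}). If \eqref{eq:opt} is infeasible, we set $P^\star=\lambda_u=\infty$.

The local CSI of BS $i$ is $\bH_i=[\h_{iu}]_{u\in\U}$. A \emph{local scheme} chooses $\W_i=[\w_k]_{k\in\U_i}$ as a measurable function of $\bH_i$. This function may depend arbitrarily on all path losses and targets.

\subsection{Algorithm Design}
Put $\rho_{iu}=\gamma_u\sigma_{iu}/\sigma_{b(u)u}$. For $t\in(0,\infty)^N$, define the load $L_i$ of BS $i$ and the \emph{critical number of antennas} $\nu^\star$ by
\begin{equation}\label{eq:load}
\tau_{iu}(t)=\frac{\rho_{iu}t_i}{t_{b(u)}+\rho_{iu}t_i},\qquad L_i(t)=\sum_{u}\tau_{iu}(t),\qquad \nu^\star=\inf_t\max_iL_i(t).
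\end{equation}
The loads do not change when $t$ is scaled. For real $\nu$, consider the equations
\begin{equation}\label{eq:fp}
t_i+L_i(t)=\nu,\qquad i=1,\dots,N.
\end{equation}
If they have a positive solution $t(\nu)$, put $q_u(\nu)=\gamma_u/(\sigma_{b(u)u}t_{b(u)}(\nu))$. Otherwise put $q_u(\nu)=\infty$. Let $\bar P(\nu)=N_0\sum_uq_u(\nu)$. An omitted argument means $\nu=n$. In the notation of \cite{LAD}, $\bar m_i=t_i/n$ and $\mu_u=nq_u$.

Let $\theta_{iu}=\tau_{iu}(1-\tau_{iu})$ and $D_i=t_i+\sum_u\theta_{iu}=n-\sum_u\tau_{iu}^2$. The downlink parameters $\omega_u,\pi_i$ solve
\begin{equation}\label{eq:lin}
\omega_u\theta_{b(u)u}=N_0q_u+\sum_j\pi_j\theta_{ju},\qquad D_i\pi_i=\sum_{k\in\U_i}\omega_k\theta_{ik}.
\end{equation}

\begin{algorithm}[ROBF \cite{LAD}]\label{alg:robf}
Solve \eqref{eq:fp} with $\nu=n$, and then \eqref{eq:lin}. For $k\in\U_i$, use
$\w_k=\sqrt{\omega_kq_k}\,\big(\I+\sum_uq_u\h_{iu}\h_{iu}^H\big)^{-1}\h_{ik}$.
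\end{algorithm}
We have written the downlink step in the reduced form of \cite{SCD}. The linear system of \cite{LAD} omits a self-interference term, and is also solvable whenever \eqref{eq:fp} is \cite[Lemma 2]{LAD}.

\begin{algorithm}[Interference budgets \cite{ATSD}]\label{alg:bud}
Set $J_{iu}=\pi_i\theta_{iu}/q_u$. BS $i$ minimizes $\|\W_i\|_F^2$ subject to
\begin{align*}
\frac{|\h_{iu}^H\w_u|^2}{\gamma_u}&\ge N_0+\sum_{j\ne i}J_{ju}+\sum_{k\in\U_i\setminus\{u\}}|\h_{iu}^H\w_k|^2&&(u\in\U_i),\\
\sum_{k\in\U_i}|\h_{iu}^H\w_k|^2&\le J_{iu}&&(u\notin\U_i).
\end{align*}
\end{algorithm}
Both algorithms are local schemes. If all $N$ problems of Algorithm~\ref{alg:bud} are feasible, their solutions satisfy every constraint in \eqref{eq:opt}.

\section{Algorithm Analysis}\label{sec:analysis}
\subsection{Feasible SINR Targets}
As in \cite{LAD}, we call ROBF feasible if its parameters exist and are positive. The first two theorems hold for all $n,N,K$, path losses and targets.

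\begin{theorem}\label{th:feas}
The system \eqref{eq:fp} has a positive solution if and only if $\nu>\nu^\star$. The solution is unique and nondecreasing in $\nu$, and $\bar P(\nu)\to\infty$ as $\nu\downarrow\nu^\star$. ROBF is feasible if and only if $n>\nu^\star$, and then $\sum_it_i\pi_i=\bar P$.
\end{theorem}
\begin{proof}
We first note a comparison principle:
\begin{equation}\label{eq:comp}
x_i+L_i(x)\le t_i+L_i(t)\ \ \forall i\quad\Longrightarrow\quad x\le t.
\end{equation}
Indeed, an index $i$ maximizing $x_i/t_i$ has $L_i(x)\ge L_i(t)$, and hence $x_i\le t_i$. This gives uniqueness and monotonicity.

A positive solution has $\max_iL_i(t)<\nu$, so $\nu>\nu^\star$. Conversely, let $\nu>\nu^\star$. Choose $x$ with $\max_iL_i(x)<\nu$, and scale it so that $x_i+L_i(x)\le\nu$ for all $i$. Let $\Phi_i(t)$ be the positive root $s$ of $s+\sum_u\rho_{iu}s/(t_{b(u)}+\rho_{iu}s)=\nu$. This is the ROBF iteration. It is continuous, nondecreasing and bounded by $\nu$, and $\Phi(x)\ge x$. Its iterates from $x$ therefore increase to a solution. As $\nu\downarrow\nu^\star$, some $t_i(\nu)$ tends to zero, since otherwise the limit would solve \eqref{eq:fp} at $\nu^\star$. Thus $\bar P(\nu)\to\infty$.

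Eliminating $\omega$ from \eqref{eq:lin} gives an $N\times N$ system for $\pi$ with positive right side. Its matrix has nonpositive off-diagonal entries and column sums $t_j>0$, so it has a nonnegative inverse. Hence $\pi,\omega>0$. Summing the equations gives $\sum_it_i\pi_i=\bar P$.
\end{proof}
The condition of \cite[Theorem 1]{LAD} is obtained by testing only $t=(1,\dots,1)$ in \eqref{eq:load} and enlarging the inter-cell gains.

\begin{theorem}\label{th:finite}
Let $0<\delta<1$, $\ell=\log(M/\delta)$, $\nu_-=n-\sqrt{2n\ell}$ and $\nu_+=n+\sqrt{2n\ell}+2\ell$. Each of the vector inequalities
\[
q(\nu_+)\le\lambda,\qquad \lambda\le q(\nu_-)
\]
holds with probability at least $1-\delta$. The same is then true of $\bar P(\nu_+)\le P^\star$ and of $P^\star\le\bar P(\nu_-)$. In particular, with probability at least $1-\delta$, problem \eqref{eq:opt} is feasible if $\nu^\star<\nu_-$, and infeasible if $\nu^\star\ge\nu_+$.
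\end{theorem}
\begin{proof}See Appendix B.\end{proof}
The leading term $\sqrt{2n\log M}$ in the bounds on $\lambda$ is sharp. For isolated cells with $K=1$, we have $\lambda_u=\gamma_u/\|\h_{b(u)u}\|^2$ and $t_i(\nu)=\nu+O(1)$. The extremes of $M$ independent Gamma$(n)$ variables are $n\pm(1+o(1))\sqrt{2n\log M}$ when $1\ll\log M\ll n$.

The feasibility transition itself is much narrower in the massive MIMO regime.

\begin{assumption}\label{as:1}
$N\ge2$ is fixed and $n\to\infty$. The ratio $K/n$ and all $\sigma_{iu},\gamma_u$ lie in a fixed compact subset of $(0,\infty)$.
\end{assumption}

\begin{theorem}\label{th:window}
Under Assumption~\ref{as:1}, fix $\epsilon>0$. Problem \eqref{eq:opt} is feasible w.o.p.\ if $\nu^\star\le n-n^\epsilon$, and infeasible w.o.p.\ if $\nu^\star\ge n+n^\epsilon$.
\end{theorem}
\begin{proof}See Appendix D.\end{proof}

\subsection{Convergence Rates of the SINR and the Power Allocation}
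From now on the targets lie inside the feasible region.
\begin{assumption}\label{as:2}
$\nu^\star\le(1-c_0)n$ for a fixed $c_0>0$, which may be arbitrarily small.
\end{assumption}
Under both assumptions $t_i\asymp D_i\asymp n$ and $\bar P\asymp N_0$ (Appendix D).

\begin{theorem}\label{th:rate}
Under Assumptions~\ref{as:1} and~\ref{as:2}, $\lambda_u/q_u-1\prec n^{-1/2}$ and $P^\star-\bar P\prec N_0/n$. Algorithm~\ref{alg:robf} satisfies $\Lambda_u^{\rm DL}/\gamma_u-1\prec n^{-1/2}$ and $P(\W)-\bar P\prec N_0/n$.
\end{theorem}
\begin{proof}See Appendix D.\end{proof}

\subsection{Second-Order Optimality under Local CSI}
Define
\begin{gather}
\chi_{iu}=\theta_{iu}\Big(1-\frac{\omega_u}{\pi_i}1_{\{u\in\U_i\}}\Big),\qquad
\alpha_i=\frac1{D_i}\sum_u\tau_{iu}\chi_{iu},\qquad \beta_i=\frac1{D_i}\sum_u\chi_{iu}^2,\nonumber\\
V_{iu}=\frac{(1+\alpha_i-2\tau_{iu})^2+\alpha_i^2+\beta_i}{D_i},\label{eq:V}\\
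\Pi=\sum_i\sum_{u\notin\U_i}\pi_i\theta_{iu}\left(\frac{V_{iu}}{4\tau_{iu}}+\frac{\tau_{iu}}{D_{b(u)}}\right).\label{eq:Pi}
\end{gather}
These quantities depend only on the statistics. We can now state the main result.

\begin{theorem}\label{th:main}
Under Assumptions~\ref{as:1} and~\ref{as:2}, $\Pi\asymp N_0/n$ and the following hold.
\begin{enumerate}
\item[(a)] W.o.p., Algorithm~\ref{alg:bud} is feasible, meets every SINR constraint, and satisfies
\[
|P(\W)-P^\star-\Pi|\le N_0n^{-5/4}.
\]
\item[(b)] W.o.p., and uniformly over the choice of scheme, every local scheme either violates an SINR constraint or satisfies
\[
P(\W)\ge P^\star+\Pi-N_0n^{-5/4}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}See Appendices E and F.\end{proof}

Part (b) is a strong converse: a local scheme cannot beat the bound even on a small fixed fraction of the channel realizations. The two terms in \eqref{eq:Pi} have different origins. The first is the cost to BS $i$ of removing the fluctuation of its interference at UT $u$, whose relative variance is $V_{iu}$. The second is the cost of not knowing the fluctuation of $\lambda_u$, whose relative variance is $1/D_{b(u)}$.

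\section{Numerical Examples}\label{sec:ex}
Both examples have two cells, unit direct gains and a common target $\gamma$. They are exact evaluations of the formulas above.

\textbf{Example 1: Asymmetric interference.} Let the cross gains from BSs 1 and 2 be $\varepsilon_1$ and $\varepsilon_2$. Balancing $L_1$ and $L_2$ gives
\[
\nu^\star=K\Big(\frac{\gamma}{1+\gamma}+\frac{\varepsilon\gamma}{1+\varepsilon\gamma}\Big),\qquad\varepsilon=\sqrt{\varepsilon_1\varepsilon_2}.
\]
The condition of \cite{LAD} has $\max(\varepsilon_1,\varepsilon_2)$ in place of $\varepsilon$. For $n=K$, $\varepsilon_1=1$ and $\varepsilon_2=10^{-2}$, it requires $\gamma<1$. The true range is $\gamma<\sqrt{10}$, which is $5$ dB larger.

\textbf{Example 2: Cost of local CSI.} Let $\varepsilon_1=\varepsilon_2=\gamma=1$ and $n=2K$. Then $t_i=K$, $D_i=3K/2$, $\pi_i=N_0/K$, $\alpha_i=-1/3$ and $\beta_i=13/12$. Hence $\bar P=2N_0$ and $\Pi=83N_0/(108n)=\frac{83}{432}|\bar P'(n)|$. Sharing all the fast fading coefficients is thus worth about one fifth of an antenna per BS.

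\section{Conclusion}
We identified the feasibility threshold of coordinated beamforming, and the exact leading cost of restricting each BS to local CSI. Deterministic interference budgets attain this cost, so no local design can improve on them at order $1/n$. We have not treated correlated channels, imperfect CSI or individual BS power limits, for which \cite{ATSD,SCD,ZH2} give first-order results. We also do not know whether the narrow transition of Theorem~\ref{th:window} persists without Assumption~\ref{as:1}.

\section*{Appendix A: Some Relevant Results}
For $q>0$ and $u\in\U_i$, the uplink SINR is $\Lambda_u^{\rm UL}(q)=q_u\h_{iu}^H(\I+\sum_{v\ne u}q_v\h_{iv}\h_{iv}^H)^{-1}\h_{iu}$.

\begin{lemma}[\cite{WES,DY,Yates}]\label{lem:dual}
Problem \eqref{eq:opt} is feasible if and only if $\Lambda^{\rm UL}(q)\ge\gamma$ for some $q>0$. In that case $\Lambda^{\rm UL}(\lambda)=\gamma$ has a unique solution, and $P^\star=N_0\sum_u\lambda_u$. Moreover, $\Lambda^{\rm UL}(q)\ge\gamma$ implies $q\ge\lambda$, and $\Lambda^{\rm UL}(q)\le\gamma$ implies $q\le\lambda$.
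\end{lemma}

\begin{lemma}[\cite{GSC}, in probabilistic form]\label{lem:gsc}
Let $\x\sim\CN(0,\I_n)$ and $\z_v\sim\CN(0,a_v\I_n)$ be independent, and let $t>0$. Then
\[
\Pr\Big\{\x^H\Big(\I+\sum_v\z_v\z_v^H\Big)^{-1}\x>t\Big\}=\Pr\{Y\le n-1\},
\]
where $Y$ is the sum of independent variables with laws Poisson$(t)$ and Bernoulli$(a_vt/(1+a_vt))$.
\end{lemma}

\begin{lemma}\label{lem:tools}
Let $\x$ be a standard complex Gaussian vector, and let $p\ge2$.
\begin{enumerate}
\item[(i)] For deterministic $\A$, $\|\x^H\A\x-\tr\A\|_{L^p}\le C_p\|\A\|_F$. For Hermitian $\A$ the variance is $\tr\A^2$ \cite{BS}.
\item[(ii)] For smooth $F$, $\|F(\x)-\E F(\x)\|_{L^p}\le C_p\big\|\,\|\nabla F(\x)\|_2\big\|_{L^p}$ \cite{Pisier}.
\item[(iii)] For fixed $\epsilon>0$ and $m\le m'$, both of order $n$, the singular values of an $m\times m'$ standard complex Gaussian matrix lie within $\sqrt m+\epsilon\sqrt n$ of $\sqrt{m'}$, w.o.p.\ \cite{HT}.
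\item[(iv)] Let $\boldsymbol\Gamma_j\succeq0$ be independent $m\times m$ matrices with $\|\boldsymbol\Gamma_j\|\le R$ and $\sum_j\E\boldsymbol\Gamma_j\succeq\mu\I$. Then $\sum_j\boldsymbol\Gamma_j\succeq(\mu/2)\I$ with probability at least $1-me^{-\mu/(8R)}$ \cite{Tropp}.
\end{enumerate}
\end{lemma}

\section*{Appendix B: Proof of Theorem \ref{th:finite}}
Fix $\nu>\nu^\star$, and take $t=t(\nu)$, $q=q(\nu)$ and $u\in\U_i$. Then $\Lambda_u^{\rm UL}(q)=\gamma_u\xi/t_i$, where $\xi$ is the quadratic form of Lemma~\ref{lem:gsc} with $a_v=q_v\sigma_{iv}$, $v\ne u$. At the point $t_i$, the variable $Y$ has mean $\psi=\nu-\tau_{iu}\in[\nu-1,\nu]$ by \eqref{eq:fp}. Since $\E e^{sY}\le\exp(\psi(e^s-1))$, the Chernoff bounds give
\begin{align*}
\Pr\{\Lambda_u^{\rm UL}(q)\le\gamma_u\}&\le e^{-(n-\psi)^2/(2n)}&&(\psi\le n),\\
\Pr\{\Lambda_u^{\rm UL}(q)>\gamma_u\}&\le e^{-(\psi-n+1)^2/(2\psi)}&&(\psi\ge n-1).
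\end{align*}
The first bound is at most $e^{-\ell}$ for $\nu=\nu_-$. The second is at most $e^{-\ell}$ for $\nu\ge\nu_+$, because $x^2\ge2\ell(n+x)$ whenever $x\ge\sqrt{2n\ell}+2\ell$. A union bound and Lemma~\ref{lem:dual} prove the two claims when the corresponding $\nu_\pm$ exceeds $\nu^\star$.

If $\nu_-\le\nu^\star$, the upper bound is trivial. If $\nu_+\le\nu^\star$, we have shown that $\Pr\{P^\star\ge\bar P(\nu)\}\ge1-\delta$ for every $\nu>\nu^\star$. Letting $\nu\downarrow\nu^\star$ gives $\Pr\{P^\star=\infty\}\ge1-\delta$. \hfill$\blacksquare$

\section*{Appendix C: Random Matrix Estimates}
In this appendix $N$ is fixed and $M\asymp n$. For each BS $i$, let $\Z_i$ have columns $\z_{iu}\sim\CN(0,a_{iu}\I_n)$ with $a_{iu}\asymp1/n$, all independent. Let $\Om_i$ be a deterministic diagonal matrix with entries in $[0,C]$ and trace of order $n$. We allow two noise levels: either $\kappa=1$, or $\kappa=1/n$ and $M\ge(1+c)n$. Dropping the index $i$, write $\Om=\diag(\omega_u)$ and
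\[
\G=(\kappa\I+\Z\Z^H)^{-1},\quad \T=\Z^H\G\Z,\quad \bS=\G\Z\Om\Z^H\G,\quad I_u=\sum_{k\ne u}\omega_k|T_{uk}|^2.
\]
Let $t\asymp n$ solve $\kappa t+\sum_u\tau_u=n$, where $\tau_u=a_ut/(1+a_ut)$. Put $\theta_u=\tau_u(1-\tau_u)$, $D=\kappa t+\sum_u\theta_u$ and $\pi=\sum_u\omega_u\theta_u/D\asymp1$.

A superscript $(u)$ means that $\z_u$ is set to zero. The rank-one inversion formula gives
\begin{equation}\label{eq:sm}
\G=\G^{(u)}-(1-T_{uu})\G^{(u)}\z_u\z_u^H\G^{(u)},\quad \G\z_u=(1-T_{uu})\G^{(u)}\z_u,\quad 1-T_{uu}=\frac1{1+\z_u^H\G^{(u)}\z_u}.
\end{equation}
Call a matrix \emph{regular} if it is a product of boundedly many factors $\Z\mathbf D\Z^H$ and $(\kappa\I+\Z(\I+\mathbf D)\Z^H)^{-1}$. Each $\mathbf D$ is a deterministic diagonal matrix with entries in $[0,C]$. By Lemma~\ref{lem:tools}(iii), regular matrices have norm $O(1)$ w.o.p., also after a column is deleted. Since $\|\G\|\le n$ always, these norms have bounded moments. We take expectations only of variables bounded by polynomials in $n$ and the $\|\Z_i\|$, and for these a bound $\prec$ passes to the expectation.

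Write $\langle\A\rangle_u=\z_u^H\A\z_u-\E\,\z_u^H\A\z_u$.

\begin{lemma}\label{lem:reg}
Let $\A$ be regular and let $d\in\mathbb C^M$ be deterministic.
\begin{enumerate}
\item[(i)] $\sum_ud_u\langle\A\rangle_u\prec n^{-1/2}\|d\|_2$ and $\tr\A-\E\tr\A\prec1$.
\item[(ii)] $\tr\A-\tr\A^{(u)}\prec1$. For $v\ne u$, $\z_v^H(\A-\A^{(u)})\z_v\prec1/n$ and $T_{uv}\prec n^{-1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The differential of $\tr(\Z\diag(d)\Z^H\A)$ is a bounded sum of traces, each containing one factor $\diag(d)$ and one increment of $\Z$. Bound these two factors in Frobenius norm and all others in spectral norm. The gradient is then at most $\|d\|_2$ times a variable with bounded moments, simultaneously for all $d$. For $\tr\A$ the same holds with $\sqrt n$ in place of $\|d\|_2$. The entries of $\Z$ have variance $O(1/n)$, so Lemma~\ref{lem:tools}(ii) gives (i).

By rank-one inversion, $\A-\A^{(u)}$ is a bounded sum of terms $\Op(1)\A_1^{(u)}\z_u\z_u^H\A_2^{(u)}$ with $\A_1,\A_2$ regular. Conditioning on all columns except $\z_u$ gives $\z_v^H\A_1^{(u)}\z_u\prec n^{-1/2}$. This proves (ii).
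\end{proof}

Define the relative fluctuations
\[
\eta_u=-\frac{T_{uu}-\tau_u}{\theta_u},\qquad r_u=\frac{I_u}{\pi\theta_u}-1.
\]
Define $V_u$ as in \eqref{eq:V}, with $\chi_u=\theta_u(1-\omega_u/\pi)$.

\begin{lemma}\label{lem:mom}
We have $\tr\bS=\pi t+\Op(1)$, $\E\eta_u\prec1/n$ and $\E r_u\prec1/n$. Moreover,
\[
\E\eta_u^2=1/D+\Op(n^{-4/3}),\qquad \E r_u^2=V_u+\Op(n^{-4/3}).
\]
\end{lemma}
\begin{proof}
For regular $\A$, let $\zeta_u(\A)=a_u^{-1}\z_u^H\A^{(u)}\z_u-\tr\A^{(u)}$, and extend $\zeta_u$ linearly. This variable is centered and is $\Op(\sqrt n)$. By Lemma~\ref{lem:reg},
\begin{equation}\label{eq:qf}
\z_u^H\A^{(u)}\z_u=a_u\big(\E\tr\A+\zeta_u(\A)\big)+\Op(1/n).
\end{equation}

\emph{Means.} Let $\hat t=\E\tr\G=O(n)$. Expanding \eqref{eq:sm} gives $\E T_{uu}=a_u\hat t/(1+a_u\hat t)+\Op(1/n)$. Since $\kappa\tr\G+\tr\T=n$, the number $\hat t$ satisfies the equation for $t$ up to $\Op(1)$. The left side of that equation has derivative at least $c$ on $[0,Cn]$, so $\hat t=t+\Op(1)$.

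Next, $I_u=(1-T_{uu})^2\z_u^H\bS^{(u)}\z_u$. Hence $\E I_u=(\theta_u/t)\E\tr\bS+\Op(1/n)$. The identity $\G=\G(\kappa\I+\Z\Z^H)\G$ gives
\[
\sum_u\omega_uT_{uu}(1-T_{uu})=\kappa\tr\bS+\sum_uI_u.
\]
Taking expectations yields $\E\tr\bS=\pi t+\Op(1)$. We can now expand once more, to obtain
\begin{equation}\label{eq:etar}
\eta_u=-\zeta_u\Big(\frac{\G}{t}\Big)+\Op(1/n),\qquad r_u=\zeta_u\Big(\frac{\bS}{\pi t}-\frac{2\tau_u\G}{t}\Big)+\Op(1/n).
\end{equation}
This proves the claims about the means.

\emph{Variances.} For $0\le\epsilon\le1$, let $\G_\epsilon,t_\epsilon,\tau_{u,\epsilon}$ correspond to the variances $a_u(1+\epsilon\omega_u)$, with the columns of $\Z$ rescaled accordingly. Then
\[
\tr\G_{\epsilon'}=\kappa\tr\G_\epsilon\G_{\epsilon'}+\sum_u(1+\epsilon\omega_u)\z_u^H\G_\epsilon\G_{\epsilon'}\z_u.
\]
By \eqref{eq:sm} and \eqref{eq:qf}, the $u$th summand has mean $t_\epsilon^{-1}\tau_{u,\epsilon}(1-\tau_{u,\epsilon'})\E\tr\G_\epsilon\G_{\epsilon'}+\Op(1/n)$. Therefore
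\begin{equation}\label{eq:two}
\E\tr\G_\epsilon\G_{\epsilon'}=\frac{t_\epsilon t_{\epsilon'}}{n-\sum_u\tau_{u,\epsilon}\tau_{u,\epsilon'}}+\Op(1).
\end{equation}
The expectation and the fraction both have derivatives of order up to three bounded by $Cn$. Difference quotients with step $n^{-1/3}$ thus allow us to differentiate \eqref{eq:two} once in each variable, with error $\Op(n^{2/3})$. At $\epsilon=0$, the derivatives of $\G_\epsilon$, $t_\epsilon$ and $\tau_{u,\epsilon}$ are $-\bS$, $-\pi t$ and $-\pi\chi_u$. Up to errors $\Op(n^{-4/3})$, we get
\[
\frac{\E\tr\G^2}{t^2}=\frac1D,\qquad\frac{\E\tr\bS\G}{\pi t^2}=\frac{1+\alpha}{D},\qquad\frac{\E\tr\bS^2}{\pi^2t^2}=\frac{1+2\alpha+2\alpha^2+\beta}{D}.
\]
Now apply Lemmas~\ref{lem:tools}(i) and~\ref{lem:reg}(ii) to \eqref{eq:etar}.
\end{proof}

Call a real random vector $y=(y_u)$ \emph{admissible} if
\[
y_u=\sum_i\big(c_{iu}\langle\G_i\rangle_u+c'_{iu}\langle\bS_i\rangle_u\big)+\Op(1/n)
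\]
with bounded deterministic real coefficients. We call the sum the \emph{main part} $y^\circ_u$. Since $I_u=\z_u^H\bS\z_u-\omega_uT_{uu}^2$, Lemma~\ref{lem:mom} shows that $\eta$ and $r$ are admissible for each BS. For admissible $y$ and deterministic $d$, Lemma~\ref{lem:reg} gives
\begin{equation}\label{eq:adm}
\|y\|_\infty\prec n^{-1/2},\qquad \sum_ud_uy_u\prec n^{-1/2}\|d\|_2.
\end{equation}
For bounded deterministic $c_u$ we also have
\begin{equation}\label{eq:lln}
\sum_uc_uy_u^2=\sum_uc_u\E(y^\circ_u)^2+\Op(n^{-1/2}).
\end{equation}
Indeed, the gradient of $\sum_uc_u(y_u^\circ)^2$ is that of a linear statistic evaluated at $d_u=2c_uy_u^\circ$. Here $\|d\|_2$ has bounded moments, so the proof of Lemma~\ref{lem:reg}(i) applies.

Write $\Y=\diag(y)$, and define
\[
\G(y)=(\kappa\I+\Z(\I+\Y)\Z^H)^{-1},\quad \T(y)=\Z^H\G(y)\Z,\quad \phi_u(y)=\frac1{\z_u^H\G^{(u)}(y)\z_u}.
\]
The next lemma says that, at order $n^{-1/2}$, UT $u$ does not feel an admissible change in the weights of the other UTs.

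\begin{lemma}\label{lem:key}
For admissible $y$ and $s$, at each BS and for each $u$,
\begin{gather}
\sum_{v\ne u}|T_{uv}|^2y_v\prec\frac1n,\qquad\sum_{v\ne u}\sum_{k\ne u}T_{uv}y_vT_{vk}\omega_kT_{ku}\prec\frac1n,\label{eq:fa}\\
\phi_u(y)=\frac{1+\eta_u}{a_ut}+\Op(1/n),\label{eq:phi}\\
\sum_{k\ne u}\omega_k(1+s_k)|T_{uk}(y)|^2=\pi\theta_u(1+r_u-2\tau_uy_u)+\Op(1/n).\label{eq:int}
\end{gather}
\end{lemma}
\begin{proof}
For regular $\A_1,\A_2$, put $Q(\A_1,\A_2)=\z_u^H\A_1^{(u)}\Z^{(u)}\Y(\Z^{(u)})^H\A_2^{(u)}\z_u$. We claim that $Q\prec1/n$.

Let $\tilde y$ be $y^\circ$ evaluated with this column $\z_u$ set to zero, keeping the centering constants. By Lemma~\ref{lem:reg}(ii), $y_v-\tilde y_v\prec1/n$ for $v\ne u$. We may thus replace $y$ by $\tilde y$ in $Q$. The matrix of the quadratic form is then independent of $\z_u$, and its Frobenius norm is $\Op(1)$. Let $m_v=\E\,\z_v^H\A_2\A_1\z_v=O(1)$. Lemmas~\ref{lem:tools}(i) and~\ref{lem:reg} give
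\[
Q=a_u\sum_{v\ne u}\tilde y_v\,\z_v^H\A_2^{(u)}\A_1^{(u)}\z_v+\Op(1/n)=a_u\sum_vm_vy_v+\Op(1/n).
\]
The claim follows from \eqref{eq:adm}.

By \eqref{eq:sm}, the two sums in \eqref{eq:fa} equal $(1-T_{uu})^2$ times
\[
Q(\G,\G)\qquad\text{and}\qquad Q(\G,\bS)-(1-T_{uu})\,Q(\G,\G)\,\z_u^H\bS^{(u)}\z_u,
\]
respectively. This proves \eqref{eq:fa}.

In spectral norm, $\T(y)=\T-\T\Y\T+\Op(1/n)$. Hence $T_{uu}(y)=T_{uu}-T_{uu}^2y_u+\Op(1/n)$. Since $\phi_u(y)=1/T_{uu}(y)-1-y_u$, we get $\phi_u(y)=1/T_{uu}-1+\Op(1/n)$, which gives \eqref{eq:phi}. Similarly, the left side of \eqref{eq:int} equals
\[
I_u+\sum_{k\ne u}\omega_ks_k|T_{uk}|^2-2\operatorname{Re}\sum_v\sum_{k\ne u}T_{uv}y_vT_{vk}\omega_kT_{ku}+\Op(1/n).
\]
The term $v=u$ contributes $-2T_{uu}y_uI_u$. The remaining sums are $\Op(1/n)$ by \eqref{eq:fa}.
\end{proof}

\section*{Appendix D: Convergence of the Uplink Power Allocation}
\begin{lemma}\label{lem:ratio}
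Under Assumption~\ref{as:1}, every positive solution of \eqref{eq:fp} satisfies $\min_it_i\ge c\min(n,\max_it_i)$.
\end{lemma}
\begin{proof}
Sort the $t_i$ and fix a large constant $R$. If no ratio of consecutive values exceeds $R$, we are done. Otherwise, let $m\ge1$ cells lie below such a gap. A BS above the gap has load at least $mK(1-C/R)$, so $\nu$ exceeds this number. The BS $j$ with the smallest $t_j$ has load at most $(1-c)mK+CM/R$. For large $R$, this gives $t_j=\nu-L_j(t)\ge cK/2$.
\end{proof}

\subsection*{Proof of Theorem \ref{th:window}}
By Theorem~\ref{th:finite} with $\ell=\log^2n$, we may assume $|\nu^\star-n|\le n^{3/4}$. Since $\nu^\star\le\max_iL_i(1,\dots,1)\le(1-c)M$, we then have $M\ge(1+c)n$.

Let $t=t(\nu^\star+1)$. The definition of $\nu^\star$ gives $\min_it_i\le1$. By Lemma~\ref{lem:ratio}, the $t_i$ are comparable and bounded. Hence $x=nt/\max_it_i$ satisfies $x_i\asymp n$ and $L_i(x)=\nu^\star+O(1)$.

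Put $q_u=\gamma_u/(\sigma_{b(u)u}x_{b(u)})$. Apply Appendix C with $\z_{iu}=\sqrt{q_u}\h_{iu}$, $\kappa=1/n$ and $\Om_i=\I$. Let $\tilde t_i$ be the number called $t$ there. The left side of its defining equation equals $\nu^\star+O(1)$ at $x_i$, and has derivative of order one between $x_i$ and $\tilde t_i$. Thus $\tilde t_i/x_i-1$ has the sign of $n-\nu^\star$ and modulus at least $cn^{\epsilon-1}$.

Take $y_u=\eta_{b(u)u}$ and the uplink powers $q'_u=q_u(1+y_u)/\kappa$. For $u\in\U_i$, \eqref{eq:phi} gives
\[
\Lambda_u^{\rm UL}(q')=\frac{1+y_u}{\phi_{iu}(y)}=\gamma_u\frac{\tilde t_i}{x_i}\big(1+\Op(1/n)\big).
\]
If $\nu^\star\le n-n^\epsilon$, all targets are exceeded w.o.p., so \eqref{eq:opt} is feasible.

If $\nu^\star\ge n+n^\epsilon$, then $\Lambda_u^{\rm UL}(q')\le\gamma_u(1-cn^{\epsilon-1})$ w.o.p. Also, $\Z^{(u)}(\I+\Y)(\Z^{(u)})^H\succeq c\I$ w.o.p. Lowering the noise level from $\kappa=1/n$ therefore raises each SINR by a factor of at most $1+C/n$. So all large multiples of $q'$ satisfy $\Lambda^{\rm UL}\le\gamma$, and Lemma~\ref{lem:dual} shows that \eqref{eq:opt} is infeasible. \hfill$\blacksquare$

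\subsection*{Normalization}
For the rest of the paper both assumptions hold, and $t,q$ refer to $\nu=n$. All powers are proportional to $N_0$, so \emph{we set $N_0=n$}.

There is an $x$ with $\max_iL_i(x)\le(1-c_0/2)n$ and $\max_ix_i=c_0n/2$. By \eqref{eq:comp} and Lemma~\ref{lem:ratio}, $t_i\asymp n$. It follows that $q_u\asymp1/n$, $\theta_{iu}\asymp1$ and $D_i\asymp n$. Equation \eqref{eq:lin} and $\sum_it_i\pi_i=\bar P\asymp n$ give $\pi_i\asymp\omega_u\asymp1$. Hence $\Pi\asymp1$, as asserted in Theorem~\ref{th:main}.

We use Appendix C with $\kappa=1$, $\z_{iu}=\sqrt{q_u}\h_{iu}$ and $\Om_i=\diag(\omega_u1_{\{u\in\U_i\}})$. Its deterministic quantities are then those of Sections~\ref{sec:model} and~\ref{sec:analysis}. From now on, $\eta_u$ and $\phi_u$ refer to the serving BS, for which $a_ut=\gamma_u$.

\begin{lemma}\label{lem:mult}
Let $\mathcal F$ be $\U$ or $\U_i$, and let admissible values $y_u$ be given for $u\notin\mathcal F$. W.o.p.\ there are values $y_u=\eta_u+\Op(1/n)$, $u\in\mathcal F$, such that $1+y_u=\gamma_u\phi_u(y)$ for all $u\in\mathcal F$.
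\end{lemma}
\begin{proof}
Start with $y_u=\eta_u$ on $\mathcal F$. By \eqref{eq:phi}, the largest residual $e$ of these equations is $\Op(1/n)$. At the serving BS,
\[
\phi_u(y)=\min_{\z_u^H\vv=1}\Big(\|\vv\|^2+\sum_{v\ne u}(1+y_v)|\z_v^H\vv|^2\Big).
\]
Every competitor has $\|\vv\|^2\ge\|\z_u\|^{-2}\ge c$. Multiplying the weights $1+y_v$, $v\in\mathcal F$, by $1+\epsilon$ thus gives a value at most $(1+\epsilon)\phi_u-c\epsilon$. Multiplying them by $1-\epsilon$ gives a value at least $(1-\epsilon)\phi_u+c\epsilon$. For $\epsilon=Ce$, these are a super-solution and a sub-solution. Monotone iteration gives a fixed point between them.
\end{proof}

\subsection*{Proof of Theorem \ref{th:rate}}
Let $y^\star$ be the vector of Lemma~\ref{lem:mult} for $\mathcal F=\U$. It is admissible, and Lemma~\ref{lem:dual} gives $\lambda_u=q_u(1+y_u^\star)$. The claims on $\lambda$ and on $P^\star-\bar P=\sum_uN_0q_uy_u^\star$ follow from \eqref{eq:adm}.

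ROBF uses $\w_k=\sqrt{\omega_k}\G_i\z_{ik}$ for $k\in\U_i$. Its power is $\sum_i\tr\bS_i=\bar P+\Op(1)$. After multiplication by $q_u$, the signal power at UT $u$ is $\omega_u\tau_{b(u)u}^2+\Op(n^{-1/2})$. The noise plus interference is $N_0q_u+\sum_i\pi_i\theta_{iu}+\Op(n^{-1/2})$. By \eqref{eq:lin}, their ratio is $\gamma_u+\Op(n^{-1/2})$. \hfill$\blacksquare$

\section*{Appendix E: Construction of the Local Beamformers}
Define
\[
f_{iu}(\W_i)=\sum_{k\in\U_i\setminus\{u\}}|\z_{iu}^H\w_k|^2-1_{\{u\in\U_i\}}\frac{|\z_{iu}^H\w_u|^2}{\gamma_u},\qquad
\bar f_{iu}=\pi_i\theta_{iu}-1_{\{u\in\U_i\}}\omega_u\theta_{iu}.
\]
By \eqref{eq:lin}, the constraints of Algorithm~\ref{alg:bud} read $f_{iu}\le\bar f_{iu}$. The constraints of \eqref{eq:opt} say that the slacks
\[
\varsigma_u=-N_0q_u-\sum_if_{iu}=\sum_i(\bar f_{iu}-f_{iu})
\]
are nonnegative.

For $k\in\U_i$, let $\B_k(y)=\G_i(y)^{-1}-(1+y_k)\z_{ik}\z_{ik}^H/\tau_{ik}$. Since $1/\tau_{ik}=1+1/\gamma_k$,
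\begin{equation}\label{eq:lag}
\|\W_i\|_F^2+\sum_u(1+y_u)f_{iu}(\W_i)=\sum_{k\in\U_i}\w_k^H\B_k(y)\w_k.
\end{equation}
If $1+y_k=\gamma_k\phi_k(y)$, then $T_{kk}(y)=\tau_{ik}/(1+y_k)$ at BS $i$. In that case $\B_k(y)\succeq0$ and $\B_k(y)\G_i(y)\z_{ik}=0$. Summing \eqref{eq:lag} over $i$ at $y=y^\star$ gives
\begin{equation}\label{eq:gap}
P(\W)-P^\star=\sum_k\w_k^H\B_k(y^\star)\w_k+\sum_u(1+y_u^\star)\varsigma_u.
\end{equation}

Define the local multipliers $y^i$ by $y_u^i=r_{iu}/(2\tau_{iu})$ for $u\notin\U_i$, and by Lemma~\ref{lem:mult} on $\U_i$. The vector $y^i$ is admissible and depends only on $\bH_i$. We set it to zero on the exceptional event where the construction fails.

\begin{proposition}\label{prop:ach}
W.o.p.\ there are matrices $\hat\W_i$, each depending only on $\bH_i$, such that $f_{iu}(\hat\W_i)=\bar f_{iu}$ for all $i,u$, and
\begin{align}
\|\hat\W_i\|_F^2&=-\sum_u(1+y_u^i)\bar f_{iu}+\Op(1/n),\label{eq:locval}\\
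P(\hat\W)&=P^\star+\Pi+\Op(n^{-1/3}).\label{eq:cost}
\end{align}
\end{proposition}

The proof needs a nondegeneracy lemma. We fix a BS and drop its index where possible.

\begin{lemma}\label{lem:nondeg}
Let $\mathcal T\subset\U$ be deterministic, of size $m$ with $cn\le m\le n/2$. Let $\mathbf P$ project onto the orthogonal complement of the columns of $\Z_{\mathcal T}=[\z_k]_{k\in\mathcal T}$. W.o.p., simultaneously for all $y\in\mathbb R^M$,
\[
\|\mathbf P\Z\Y\Z^H\G\Z_{\mathcal T}\|_F^2\ge c\sum_{v\notin\mathcal T}y_v^2.
\]
\end{lemma}
\begin{proof}
Condition on $\Z_{\mathcal T}$, and rotate so that it equals $\binom{\mathbf L}{0}$ with $\mathbf L$ of size $m\times m$. The other columns form $\binom{\Z_1}{\Z_2}$, with independent Gaussian blocks. Restrict $y$ to these columns.

Let $\G_{11}$ be the upper left block of $\G$, and let $\R=(\I+\Z_2^H\Z_2)^{-1}$. The lower left block of $\G$ is $-(\I+\Z_2\Z_2^H)^{-1}\Z_2\Z_1^H\G_{11}$. Hence the matrix in the statement is $\Z_2\Y\R\Z_1^H\G_{11}\mathbf L$, padded with zero rows. W.o.p., the singular values of $\G_{11}$, $\mathbf L$ and $\R$ are of order one. So are $\|\Z_2\|$ and the column norms of $\Z_2$. It therefore suffices to bound $\|\Z_2\Y\R\Z_1^H\|_F$ from below.

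Condition also on $\Z_2$. The columns $\g_1,\dots,\g_m$ of $\R\Z_1^H$ are independent centered Gaussian vectors, with covariance between $(c/n)\I$ and $(C/n)\I$. We have $\|\Z_2\Y\g_j\|^2=y^T\boldsymbol\Gamma_jy$, where
\[
\boldsymbol\Gamma_j=\operatorname{Re}\big[\diag(\g_j)^H\Z_2^H\Z_2\diag(\g_j)\big]\succeq0,\qquad\|\boldsymbol\Gamma_j\|\le C\|\g_j\|_\infty^2.
\]
Also, $y^T\E[\boldsymbol\Gamma_j]y\ge(c/n)\|\Z_2\Y\|_F^2\ge(c'/n)\|y\|_2^2$. Replace $\boldsymbol\Gamma_j$ by zero when $\|\g_j\|_\infty^2>n^{-1/2}$. This changes its mean by $O(e^{-c\sqrt n})$. Lemma~\ref{lem:tools}(iv), with $R=Cn^{-1/2}$ and $\mu\ge c$, now gives $\sum_j\boldsymbol\Gamma_j\succeq c\I$ w.o.p.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ach}]
\emph{Step 1: an approximate solution.} Write $y=y^i$. For $k\in\U_i$, put
\[
s_k=2y_k+\frac{\pi_i}{\omega_k}(r_{ik}-2\tau_{ik}y_k),\qquad \w_k^1=\sqrt{\omega_k(1+s_k)}\,\G(y)\z_k.
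\]
Extended by zero, $s$ is admissible. For $u\notin\U_i$, \eqref{eq:int} and the choice of $y_u$ give $f_{iu}(\W^1)=\bar f_{iu}+\Op(1/n)$. For $k\in\U_i$, we have
\[
\frac{|\z_k^H\w_k^1|^2}{\gamma_k}=\omega_k\theta_{ik}(1+s_k-2y_k)+\Op(1/n).
\]
So \eqref{eq:int} and the choice of $s_k$ give the same estimate for $f_{ik}$. The residual $e=f(\W^1)-\bar f$ thus satisfies $\|e\|_2\prec n^{-1/2}$.

\emph{Step 2: an exact solution.} Let $\J$ be the real differential of $f$ at $\W^1$. For $d\in\mathbb R^M$, column $k$ of $\J^Td$ is
\[
2\big(\Z\diag(d)\Z^H\w_k^1-d_k\z_k\z_k^H\w_k^1/\tau_{ik}\big).
\]
Replacing $\W^1$ by $[\sqrt{\omega_k}\G\z_k]_{k\in\U_i}$ changes $\W^1$ by $\Op(n^{-1/2})$ in spectral norm. It therefore changes $\J^Td$ by $\Op(n^{-1/2})\|d\|_2$ in Frobenius norm. The projection $\mathbf P$ removes the second term from every column $k\in\mathcal T$. Applying Lemma~\ref{lem:nondeg} to two disjoint subsets of $\U_i$ of size $\lfloor\min(K,n)/2\rfloor$ gives $\|\J^Td\|_F\ge c\|d\|_2$ for all $d$, w.o.p. Hence $\J$ has a right inverse $\J^+$ of norm at most $C$.

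The map $f$ is homogeneous quadratic, and
\[
\|f(\X)-f(\X')\|_2\le\|f(\X)-f(\X')\|_1\le C(\|\X\|_F+\|\X'\|_F)\|\X-\X'\|_F.
\]
So $\X\mapsto-\J^+(e+f(\X))$ is a contraction of the ball of radius $2\|\J^+\|\|e\|_2$. Its fixed point has $\|\X\|_F\prec n^{-1/2}$, and $\hat\W_i=\W^1+\X$ satisfies $f(\hat\W_i)=\bar f$. Since $\B_k(y^i)\w_k^1=0$, the right side of \eqref{eq:lag} at $y^i$ is $\Op(1/n)$. This proves \eqref{eq:locval}.

\emph{Step 3: the excess power.} The slacks of $\hat\W$ vanish. In \eqref{eq:gap}, we may subtract from $\hat\w_k$ the null vector $\sqrt{\omega_k(1+s_k)}\G(y^\star)\z_k$ of $\B_k(y^\star)$. Put $\De=\diag(y^i-y^\star)$. The differences form the matrix with columns
\[
-\sqrt{\omega_k}\,\G\Z\De\Z^H\G\z_k,\qquad k\in\U_i,
\]
up to an error $\Op(n^{-1/2})$ in Frobenius norm. That matrix has Frobenius norm $\Op(1)$. Also, $\B_k(y^\star)=\G^{-1}-\z_k\z_k^H/\tau_{ik}+\Op(n^{-1/2})$. The contribution of BS $i$ to \eqref{eq:gap} is therefore
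\[
\sum_u\Delta_u(\T\De\T\Om\T)_{uu}-\sum_{k\in\U_i}\frac{\omega_k}{\tau_{ik}}(\T\De\T)_{kk}^2+\Op(n^{-1/2}).
\]
For $k\in\U_i$, Lemma~\ref{lem:mult} gives $\Delta_k\prec1/n$. By \eqref{eq:fa}, the second sum is $\Op(1/n)$. The terms $u\in\U_i$ of the first sum total $\Op(n^{-1/2})$. For $u\notin\U_i$, \eqref{eq:fa} gives $(\T\De\T\Om\T)_{uu}=\tau_{iu}\pi_i\theta_{iu}\Delta_u+\Op(1/n)$. Consequently,
\[
P(\hat\W)-P^\star=\sum_i\sum_{u\notin\U_i}\pi_i\theta_{iu}\tau_{iu}\Big(\frac{r_{iu}}{2\tau_{iu}}-\eta_u\Big)^2+\Op(n^{-1/2}).
\]
Here $r_{iu}$ and $\eta_u$ are independent, since they belong to different BSs. Equation \eqref{eq:lln} and Lemma~\ref{lem:mom} now give \eqref{eq:cost}.
\end{proof}

Each $\hat\W_i$ is feasible for Algorithm~\ref{alg:bud}. This proves the feasibility claim and the upper bound in Theorem~\ref{th:main}(a). The lower bound in (a) is a special case of (b).

\section*{Appendix F: Converse for Local Schemes}
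We first show that nearly optimal beamformers cause nearly the budgeted interference.

\begin{lemma}\label{lem:stab}
Fix $C_0$. Uniformly over all $\W$ that satisfy the SINR constraints and have $P(\W)\le P^\star+C_0$, we have $\|\varsigma\|_1\le C$ w.o.p.\ and $\|f_i(\W_i)-\bar f_i\|_2\prec1$, where $f_i=(f_{iu})_u$.
\end{lemma}
\begin{proof}
The bound on $\varsigma$ follows from \eqref{eq:gap}. For $k\in\U_i$, let $\vv_k$ be the multiple of $\G_i(y^\star)\z_{ik}$ with $\z_{ik}^H\vv_k=1$. Write
\[
\w_k=(\z_{ik}^H\w_k)\vv_k+\x_k,\qquad p_k=|\z_{ik}^H\w_k|^2.
\]
Since $\z_{ik}^H\x_k=0$, we have $\w_k^H\B_k(y^\star)\w_k\ge\|\x_k\|^2$. So $\sum_k\|\x_k\|^2\le C_0$ by \eqref{eq:gap}. Also, $\|p\|_1\le Cn$.

For $k\ne u$, let $F_{uk}=|\z_{b(k)u}^H\vv_k|^2$, and let $F_{uu}=0$. Lemma~\ref{lem:reg}(ii) and $\|\T(y^\star)-\T\|\prec n^{-1/2}$ give $F_{uk}\prec1/n$. Hence $\sum_kF_{uk}p_k\prec1$. Moreover, $\sum_u\sum_k|\z_{b(k)u}^H\x_k|^2\le C$. Expanding the squares and using Cauchy--Schwarz, we obtain
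\begin{equation}\label{eq:stab}
\sum_{k\in\U_i\setminus\{u\}}|\z_{iu}^H\w_k|^2=\sum_{k\in\U_i}F_{uk}p_k+e_{iu},\qquad\sum_ue_{iu}^2\prec1.
\end{equation}
The same holds for $\hat\W$, with signal powers $\hat p_k$. Subtracting the SINR equations of $\W$ and $\hat\W$ gives
\[
\frac{|p_u-\hat p_u|}{\gamma_u}\le\sum_kF_{uk}|p_k-\hat p_k|+e'_u,\qquad\|e'\|_1\prec\sqrt n.
\]
Multiply by $1+y_u^\star$ and sum over $u$. The identity $\vv_k^H\B_k(y^\star)\vv_k=0$ says that
\[
\frac{1+y_k^\star}{\gamma_k}-\sum_u(1+y_u^\star)F_{uk}=\|\vv_k\|^2\ge c.
\]
Therefore $\|p-\hat p\|_1\prec\sqrt n$, and $\sum_kF_{uk}|p_k-\hat p_k|\prec n^{-1/2}$ for each $u$. By \eqref{eq:stab}, the coordinates $u\notin\U_i$ of $f_i-\bar f_i$ have Euclidean norm $\Op(1)$. The other coordinates are determined by $\sum_j(f_{ju}-\bar f_{ju})=-\varsigma_u$, so they obey the same bound.
\end{proof}

\subsection*{Proof of Theorem \ref{th:main}(b)}
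Fix a local scheme. Let $\mathcal E$ be the set of channels $\bH=(\bH_1,\dots,\bH_N)$ for which it meets all the constraints and has $P(\W)<P^\star+\Pi-n^{-1/4}$. Suppose that $\delta=\Pr(\mathcal E)\ge n^{-p}$ for some fixed $p$ and infinitely many $n$. The scheme may vary with $n$.

Let $\bH^{[i]}$ be obtained from $\bH$ by replacing $\bH_i$ with an independent copy $\bH_i'$. The event that $\bH\in\mathcal E$ and $\Pr\{\bH^{[i]}\in\mathcal E\mid\bH\}\le\delta/(2N)$ has probability at most $\delta/(2N)$. The networks $\bH^{[i]}$ are conditionally independent given $\bH$. Hence
\[
\Pr\{\bH,\bH^{[1]},\dots,\bH^{[N]}\in\mathcal E\}\ge\frac\delta2\Big(\frac\delta{2N}\Big)^N.
\]
This probability is only polynomially small. The event therefore intersects the w.o.p.\ events used below, and we work on the intersection.

Put $d_i=f_i(\W_i(\bH_i))-\bar f_i$, and let $d_i'$ be the same function of $\bH_i'$. Since $\B_k(y^i)\succeq0$ for $k\in\U_i$, equations \eqref{eq:lag} and \eqref{eq:locval} give
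\[
\|\W_i\|_F^2\ge\|\hat\W_i\|_F^2-\sum_u(1+y_u^i)d_{iu}-\Op(1/n).
\]
Sum over $i$ and use $-\sum_id_{iu}=\varsigma_u\ge0$. This yields
\begin{equation}\label{eq:conv}
P(\W)\ge P(\hat\W)-\sum_i\sum_uy_u^id_{iu}-\Op(1/n).
\end{equation}

We now use locality. Replacing $\bH_i$ leaves every $\W_j$ with $j\ne i$ unchanged. Thus
\[
d_i-d_i'=\varsigma(\bH^{[i]})-\varsigma(\bH).
\]
By Lemma~\ref{lem:stab}, $\|d_i-d_i'\|_1\le C$. Hence $\sum_uy_u^i(d_{iu}-d'_{iu})\prec n^{-1/2}$.

Next, $y^i$ is a function of $\bH_i$, so it is independent of $d_i'$. Apply \eqref{eq:adm} conditionally on $\bH_i'$, and then Lemma~\ref{lem:stab} to the network $\bH^{[i]}$. This gives
\[
\sum_uy_u^id'_{iu}\prec n^{-1/2}\|d_i'\|_2\prec n^{-1/2}.
\]
By \eqref{eq:conv} and \eqref{eq:cost}, we conclude that $P(\W)\ge P^\star+\Pi-\Op(n^{-1/3})$. This contradicts $\bH\in\mathcal E$ for large $n$. Finally, $n^{-1/4}=N_0n^{-5/4}$ in our normalization, which completes the proof. \hfill$\blacksquare$

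\end{document}
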